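\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\spO}{\check\Omega_{\P}}
\newcommand{\spH}{\check H_{\P}}
\newcommand{\cH}{\check H}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\bew}{\noindent{\em Proof:}}
\newcommand{\eb}{\hfill q.e.d.\bigskip}

\begin{document}

\title{Pattern equivariant cohomology and manifolds of patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pattern equivariant differential forms compute the real \v Cech cohomology
of the hull of a Delone set of finite local complexity. This has been
proved by extending de Rham theory to foliated spaces or to branched
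manifolds. We give a short proof which needs no such extension. It writes
the hull as an inverse limit of ordinary manifolds, and the equivariant
forms as the direct limit of their de Rham complexes.
\end{abstract}

\maketitle

\section{Introduction}

Pattern equivariant forms were introduced by Kellendonk \cite{Ke} as an
elementary model for the real \v Cech cohomology of the continuous hull of
a point pattern. That article states the isomorphism and outlines an
argument on the hull, viewed as a foliated space. The first proof is due to
Kellendonk and Putnam \cite{KP}. The simplest one we know of is Sadun's
\cite{Sa}. He replaces the pattern by a polyhedral tiling and uses
G\"ahler's description of the hull as an inverse limit of branched manifolds
(see \cite{AP,Sa03}). He then proves a de Rham theorem for these, by
constructing covers adapted to the branch set, proving a Poincar\'e lemma
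for them and running through the \v Cech-de Rham double complex. The aim of
this note is to show that no new de Rham theorem is needed. Our proof uses
no tiles, foliations, branch sets, sheaves or double complexes. It quotes
only two textbook results, namely de Rham's theorem for ordinary manifolds
and the continuity of \v Cech cohomology.

We treat arbitrary Delone sets of finite local complexity, in any dimension
and without assuming repetitivity or aperiodicity. As explained in
\cite{Ke}, this includes tilings of finite local complexity.

The argument runs as follows. The patches which a pattern $\P$ shows in a
\emph{closed} ball of radius $r$ form a smooth manifold $X_r$. Almost by
definition, the hull is the inverse limit of the $X_r$ and the equivariant
forms are the forms on the $X_r$. The only obstacle is that $X_r$ need not
be Hausdorff. We remove it by showing that the map $X_{r+1}\to X_r$ factors
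through a Hausdorff open subset of $X_r\times\RR^N$ (Lemma~\ref{lem-H}).

The strategy of comparing two direct limits is that of \cite{Sa}. Spaces of
patches, defined for tilings and with open balls, are the approximants of
Barge, Diamond, Hunton and Sadun \cite{BDHS}, and Lemma~\ref{lem-hull} is a
variant of their description of the hull. Non-Hausdorff approximants occur
in \cite{Wa} and \cite{DEGY}, and the idea of thickening a branched manifold
to a manifold goes back to Williams \cite{Wi}. What we have not found in the
literature is Lemma~\ref{lem-H} and the resulting reduction to the classical
de Rham theorem.

\section{$\P$-equivariant forms and manifolds of patches}

Let $B_r$ be the closed ball of radius $r$ around $0\in\RR^n$. Throughout,
$\P\subset\RR^n$ is a Delone set of finite local complexity. So $\P$ is
uniformly discrete, there is an integer $R\geq1$ such that every closed
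$R$-ball meets $\P$, and the intersections of $\P$ with the balls of any
given radius fall into finitely many translation classes. We use the last
property only through its consequence that
$$\Delta=\{p-q\mid p,q\in\P\}$$
meets every ball in a finite set. From now on $r$ denotes an integer
$\geq R$. The patch seen from $x\in\RR^n$ is the finite non-empty set
$$\pi_r(x)=B_r\cap(\P-x).$$

\begin{definition}[\cite{Ke}]
A smooth differential form on $\RR^n$ is strongly $\P$-equivariant if, for
some $r$, its coefficients in the standard coordinates are constant on the
fibres of $\pi_r$. These forms make up a differential graded algebra
$\spO(\RR^n)$. Its cohomology
$$\spH^k(\RR^n)=\big(\ker d\cap\spO^k(\RR^n)\big)\big/\,
d\,\spO^{k-1}(\RR^n)$$
is the $\P$-equivariant de Rham cohomology of $\RR^n$.
\end{definition}

Let $X_r=\pi_r(\RR^n)$ be the set of all patches, with the quotient topology.
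Patches are subsets of $B_r$ and are not identified under translation.
Intersecting with $B_r$ defines a map $\rho_r:X_{r+1}\to X_r$ with
$\rho_r\circ\pi_{r+1}=\pi_r$. For us a manifold is second countable, but
neither a manifold nor a compact space is Hausdorff unless we say so.

\begin{lemma}\label{lem-X}
$X_r$ is a compact smooth manifold, $\pi_r$ is a local diffeomorphism, and
the pull backs $\pi_r^*$ induce an isomorphism
$$\varinjlim\,(\Omega(X_r),\rho_r^*)\cong\spO(\RR^n)$$
from the direct limit of the de Rham complexes.
\end{lemma}

\bew\ Given $x$, there is a $\delta>0$ such that $\P-x$ has no point in
$B_{r+\delta}\setminus B_r$. Hence
\begin{equation}\label{eq-shift}
\pi_r(x+t)=B_r\cap(\pi_r(x)-t)\qquad\mbox{for }|t|<\delta.
\end{equation}
So $\pi_r(x)=\pi_r(y)$ implies $\pi_r(x+t)=\pi_r(y+t)$ for small $t$, which
shows that $\pi_r$ is an open map. As patches are non-empty,
$\pi_r(x)=\pi_r(y)$ also implies $x-y\in\Delta$, so $\pi_r$ is injective on
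small balls. Its local inverses therefore form an atlas whose changes of
charts are locally translations. In particular, $\pi_r^*$ identifies
$\Omega(X_r)$ with the forms whose coefficients are constant on the fibres
of $\pi_r$. The union of these spaces over $r$ is $\spO(\RR^n)$.

For $p\in\P$ the patch $\pi_{r+R}(p)$ is a subset of the finite set
$\Delta\cap B_{r+R}$, and it determines $\pi_r(p+t)$ for all $t\in B_R$.
Since the balls $p+B_R$ cover $\RR^n$, finitely many of them already map
onto $X_r$. Thus $X_r$ is compact.
\eb

We can now state the result, which is the main theorem of \cite{Ke}. The
definition of the continuous hull $\M_\P$ is recalled in
Section~\ref{sect4}, where the proof is given.

\begin{theorem}\label{thm1}
For every Delone set $\P\subset\RR^n$ of finite local complexity,
$\spH(\RR^n)$ is isomorphic, as a graded algebra, to the \v Cech cohomology
$\cH(\M_\P,\RR)$.
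\end{theorem}

\section{Examples}

The two examples below are not used in the proof. They show the obstacle
and how it will be removed.

\subsection{A lattice}
If $\P$ is a lattice then $\pi_r(x)=\pi_r(y)$ exactly when $x-y\in\P$. Every
$X_r$ is the torus $\RR^n/\P$, and Theorem~\ref{thm1} is de Rham's theorem
for the torus.

\subsection{A lattice with a vacancy}
Let $\P=\ZZ\setminus\{0\}$. For $|x|>r$ the vacancy is out of sight, and the
patches $\pi_r(x)$ form a circle. The remaining patches form a copy of the
interval $[-r,r]$. Its end point $\pi_r(r)$ differs from the point
$b=\pi_r(r+1)$ of the circle, although $\pi_r(r+t)=\pi_r(r+1+t)$ for
$0<t<1$. So $\pi_r(r)$ and $b$ have no disjoint neighbourhoods. The same
holds for $\pi_r(-r)$ and $b$.

Now take a smooth function $G$ which is $2$ on $[-r,r]$ and vanishes outside
$(-r-1,r+1)$, so that $G(x)$ depends only on $\pi_{r+1}(x)$. Consider the
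pairs $(\pi_r(x),z)$ with $|z-G(x)|<1$. Above $\pi_r(\pm r)$ we have
$1<z<3$, whereas above $b$ we have $-1<z<1$. The offending points now lie at
different heights, and the pairs form a Hausdorff surface, an annulus with a
band attached.

\section{Manifolds of patches and the continuous hull of $\P$}\label{sect4}

In general we use several heights, each of which tests for the presence of
a point in a small ball.

\begin{lemma}\label{lem-H}
The map $\rho_r$ is a composition of smooth maps
$X_{r+1}\to O_r\to X_r$ in which $O_r$ is a Hausdorff manifold.
\end{lemma}

\bew\ Let $0<\epsilon<1$ be smaller than all distances between distinct
points of $\Delta\cap B_{2r+1}$. Choose smooth functions
$\varphi_1,\dots,\varphi_N\geq0$, each supported in a ball of diameter
$\epsilon$ with centre in $B_r$, such that at every point of $B_r$ one of
them equals $2$. Define a smooth map $G:\RR^n\to\RR^N$ by
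$$G_i(x)=\sum_{u\in\P-x}\varphi_i(u).$$
The value $G(x)$ depends only on $\pi_{r+1}(x)$. We claim:
\begin{equation}\label{eq-sep}
\mbox{if }|G(x)-G(y)|<2\mbox{ then $\pi_r(x)$ and $\pi_r(y)$ are equal or
disjoint.}
\end{equation}
Indeed, suppose that the two patches share a point $c$ and that, say,
$u\in\pi_r(x)\setminus\pi_r(y)$. Pick $i$ with $\varphi_i(u)=2$, so that
$G_i(x)\geq2$. If some $u'\in\P-y$ had $\varphi_i(u')\neq0$, then $u-c$ and
$u'-c$ would be points of $\Delta\cap B_{2r+1}$ at distance at most
$\epsilon$. This would give $u=u'\in\pi_r(y)$, which is false. So
$G_i(y)=0$, proving (\ref{eq-sep}).

Now put
$$O_r=\{(\pi_r(x),z)\mid x\in\RR^n,\ z\in\RR^N,\ |z-G(x)|<1\}.$$
Since $\pi_r$ is open, $O_r$ is an open subset of the manifold
$X_r\times\RR^N$. The smooth map $\pi_{r+1}(x)\mapsto(\pi_r(x),G(x))$ into
$O_r$, followed by the projection to $X_r$, is $\rho_r$.

It remains to separate two distinct points of $O_r$. If their
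$z$-coordinates differ, this is clear. Otherwise they are $(\pi_r(x),z)$ and
$(\pi_r(y),z)$ with $|G(x)-G(y)|<2$, and by (\ref{eq-sep}) the finite sets
$\pi_r(x)$ and $\pi_r(y)$ are disjoint. By (\ref{eq-shift}), the patches
$\pi_r(x+t)$ and $\pi_r(y+t')$ are then disjoint for all small $t,t'$. Being
non-empty, they are different. So $\pi_r(x)$ and $\pi_r(y)$ have disjoint
neighbourhoods in $X_r$.
\eb

Let $K_r$ be the image of $X_{r+1}$ in $O_r$. It is compact by
Lemma~\ref{lem-X} and Hausdorff by Lemma~\ref{lem-H}. All our spaces fit
into a single sequence
\begin{equation}\label{eq-tower}
\cdots\to X_{r+1}\to K_r\hookrightarrow O_r\to X_r\to
K_{r-1}\hookrightarrow O_{r-1}\to\cdots
\end{equation}
The rest of the proof rests on the fact that the inverse or direct limit of
a sequence does not change when one passes to a subsequence.

The continuous hull $\M_\P$ is the completion of the set of translates of
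$\P$ with respect to the distance $D$ of \cite{Ke}. Here $D(S,S')$ is the
infimum of the numbers $\frac1{s+1}$, $s>0$, for which there are
$x,x'\in B_{1/s}$ with $B_s\cap(S-x)=B_s\cap(S'-x')$. The next lemma only
unwinds this definition.

\begin{lemma}\label{lem-hull}
$\M_\P\cong\varprojlim X_r\cong\varprojlim K_r$.
\end{lemma}

\bew\ By (\ref{eq-tower}), $L=\varprojlim X_r$ is homeomorphic to
$\varprojlim K_r$, and so it is compact and Hausdorff. Taking unions of
patches, we regard the points of $L$ as the sets $S\subset\RR^n$ with
$B_r\cap S\in X_r$ for all $r$. The translates of $\P$ are dense in $L$
because every $\pi_r$ is onto.

If $B_{r+1}\cap S=\pi_{r+1}(x)$ then $B_r\cap(S-t)=\pi_r(x+t)$ for
$|t|\leq1$. As $\pi_r$ is continuous and open, the sets
$$U(r,\delta)=\{S'\in L\mid B_r\cap S'=B_r\cap(S-t)\mbox{ for some }
|t|<\delta\},\qquad 0<\delta\leq1,$$
form a neighbourhood base at $S$. If $S'\in U(r,\frac1r)$ then
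$D(S,S')\leq\frac1{r+1}$. Conversely, if $D(S,S')<\frac1{s+1}$ with
$s\geq r+1$, then $S'\in U(r,\frac2s)$, as one sees by taking $t=x-x'$ in
the definition of $D$. So $D$ induces the topology of $L$. Being compact,
$L$ is complete, and hence it is the completion of the set of translates.
\eb

The two classical results which we need are the following.
\begin{itemize}
\item[(A)] \emph{Continuity} \cite[Ch.~X, Theorem~3.1]{ES}. For an inverse
sequence of compact Hausdorff spaces $K_r$, the canonical map
$\varinjlim\cH(K_r,\RR)\to\cH(\varprojlim K_r,\RR)$ is an isomorphism.
\item[(B)] \emph{De Rham's theorem} \cite[Ch.~5]{War}, \cite[Ch.~6]{Sp}.
For Hausdorff smooth manifolds $O$, compact or not, there is an isomorphism
of graded algebras $\cH(O,\RR)\cong\HdR(O)$ which commutes with pull back by
smooth maps.
\end{itemize}
\medskip

\noindent{\em Proof of Theorem~\ref{thm1}:} With all limits taken along the
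maps of (\ref{eq-tower}),
\begin{align*}
\cH(\M_\P,\RR)
&\cong\varinjlim\cH(K_r,\RR)&&\mbox{by Lemma~\ref{lem-hull} and (A),}\\
&\cong\varinjlim\cH(O_r,\RR)&&\mbox{as the $K_r$ and $O_r$ alternate,}\\
&\cong\varinjlim\HdR(O_r)&&\mbox{by (B),}\\
&\cong\varinjlim\HdR(X_r)&&\mbox{as the $O_r$ and $X_r$ alternate,}\\
&\cong\spH(\RR^n)&&\mbox{by Lemma~\ref{lem-X}.}
\end{align*}
The third and fourth steps use that the maps $X_{r+1}\to O_r\to X_r$ are
smooth. The last one uses that cohomology commutes with direct limits of
complexes. Each step preserves degrees and products.
\eb

\end{document}
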